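\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\ratls}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\barM}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

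\begin{document}

\title{A short proof of the Bainbridge--M\"oller theorem on the boundary of the real multiplication locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The genus three curves whose Jacobians have real multiplication by a given cubic order are singled out by conditions on their periods, which are hard to test. Bainbridge and M\"oller \cite{BM12} showed that at the boundary of the Deligne--Mumford compactification these become elementary conditions on residues and cross-ratios. Their result is an ingredient in the finiteness of algebraically primitive Teichm\"uller curves in genus three \cite{BHM}. In this paper we give a short proof of it, which treats all topological types of stable curves at once.

\paragraph{Boundary of the eigenform locus.}
We first state the theorem for the ring of integers $\cO$ of a totally real cubic field $F$. Let $\Omega\cE_\cO$ be the locus of genus three eigenforms for real multiplication by $\cO$. Put $Q(w)=N^F_\ratls(w)/w$ for $w\in F^*$, and $Q(0)=0$. Finitely many elements $w_h\in F$ satisfy the \emph{no-half-space condition} if $\sum n_hQ(w_h)=0$ for some positive integers $n_h$. Equivalently, $0$ is interior to the convex hull of the $Q(w_h)$ in their real span.

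If $X$ is a stable curve of geometric genus zero, we choose a coordinate on each component of its normalization in which the points $p_h$ lying over the nodes are finite. We write $h\sim k$ if $p_h$ and $p_k$ are distinct points of the same component.

\begin{theorem}[Bainbridge--M\"oller]\label{thm:intro}
A nonzero stable form $(X,\omega)\in\Omega\barM_3$ of geometric genus zero lies in the closure of $\Omega\cE_\cO$ if and only if $\Res_{p_h}\omega=\kappa\,\iota(w_h)$ for a constant $\kappa$, an embedding $\iota\colon F\to\reals$, and elements $w_h\in F$ with the following properties.
\begin{itemize}
\item The $w_h$ span an ideal $\cI\subset\cO$ and satisfy the no-half-space condition.
\item If the $Q(w_h)$ lie in a proper $\ratls$-subspace of $F$, then
\begin{equation}\label{eq:intro}
\prod_{h\sim k}(p_h-p_k)^{a(w_h,w_k)}=1 .
\end{equation}
\end{itemize}
Here the product is over ordered pairs, and $a$ is any integral bilinear form on $\cI$ with $a(w,w)=\Tr(cQ(w))$, where $c\in F$ is chosen so that this quadratic form vanishes at every $w_h$ and its values on $\cI$ generate $\zed$.
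\end{theorem}

We prove the theorem in the precise form of \cite[Theorems~5.2, 8.1 and 8.5]{BM12}, for every order and one cusp at a time. Theorem~\ref{thm:nec} gives necessity in every genus, Theorem~\ref{thm:suff} gives sufficiency in genus two and three, and Theorem~\ref{thm:explicit} writes the equation in terms of cross-ratios.

\paragraph{Earlier work.}
The genus two case is due to Bainbridge \cite{Ba07}. In genus three, the proof of sufficiency in \cite{BM12} goes through the fifteen topological types of stable curves of geometric genus zero. For five of them it shows that exponentials of periods are local coordinates, up to an involution, and then computes the closure of an algebraic torus in these coordinates. Four more types are reached by degeneration, and the last six by an irreducibility argument. Hept \cite{Hept} adapted the method to $\ratls(\sqrt D)\oplus\ratls$ and obtained sufficiency for certain types.

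We keep the framework of \cite{BM12}. The functions $\Psi$, the equations for real multiplication in terms of them, the way they force admissibility, the length--area estimate, and the idea of approaching the boundary along a one-parameter subgroup all come from that paper. Expansions of periods near a stable curve are classical \cite{Fay}. For curves of geometric genus zero, much finer expansions than Theorem~\ref{thm:periods} appear in \cite{HN,Ich}, and a cross-ratio formula for pairs of edge-disjoint cycles is in \cite[\S2]{BM11}. Products of the shape \eqref{eq:intro} are known in string theory as Koba--Nielsen factors. Our contribution is the uniform argument for sufficiency, together with some shortcuts in the other steps.

\paragraph{Towards the proof of Theorem~\ref{thm:intro}.}
Near $X$, real multiplication amounts to three equations of the form
\[
K_q\cdot\prod_e t_e^{\,q(w_e)}=\text{constant},\qquad q(w)=\Tr(cQ(w)),
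\]
where the $t_e$ open up the nodes and $K_q$ is a unit. The no-half-space condition gives a substitution $t_e=u_e\epsilon^{n_e}$ at the nonseparating nodes which makes the equations regular at $\epsilon=0$. The implicit function theorem then solves all but at most one of them for the $u_e$.

The remaining equation defines a hypersurface through $X$, and we only need it to leave the boundary. This follows once the product in \eqref{eq:intro} is known to be nonconstant on strata with at most one separating node. If it were constant, the $w_h$ on some component would span a plane on which $q$ vanishes. But $q$ is a ternary form of determinant $2N^F_\ratls(c)\neq0$, so there is no such plane. Thus we need no period coordinates, no closures of tori, and no list of graphs.

No result of \cite{BM12} is used. Apart from textbook facts, we quote only the description of cusps in \S\ref{sec:cusps}, and plumbing coordinates and Stiemke's lemma in \S\ref{sec:stable}.

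\paragraph{Notation.}
From now on $F$ is a totally real field of degree $g\geq2$ and $\cO$ is any order in $F$. We view $F$ inside $\reals^g$ through its embeddings $\iota_j(x)=x^{(j)}$, so that $x\cdot y=\Tr(xy)$. The dual of a lattice $\cI\subset F$ is $\cI^\vee\subset F$. We write $E(u)=e^{2\pi iu}$.

\section{Real multiplication and cusps}\label{sec:cusps}

In this section we put the Abelian varieties near a cusp in normal form.

\paragraph{Hilbert modular varieties.}
Give $F^2$ the symplectic form $\langle(\xi,x),(\xi',x')\rangle=\Tr(\xi x'-\xi'x)$. A unimodular lattice $M\subset F^2$ and a point $\sigma\in\half^g$ determine a principally polarized Abelian variety
\[
A_\sigma(M)=\cx^g/\{(\xi^{(j)}+\sigma_jx^{(j)})_j:(\xi,x)\in M\}.
\]
The diagonal action of $F$ gives it real multiplication by the order $\{\lambda:\lambda M\subset M\}$, and the differential of the $j$th coordinate spans the $\iota_j$-eigenforms. The moduli space $X_\cO$ of principally polarized Abelian varieties with a choice of real multiplication by $\cO$ is a finite union of quotients $\half^g/\SL(M)$. Its cusps are the $\SL(M)$-orbits of $F$-lines in $F^2$.

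\paragraph{Cusp packets.}
Given a cusp, move its line to $F\oplus0$ by $\SL_2(F)$, and let $\cI=M\cap(F\oplus0)$. By unimodularity, $M$ projects onto $\cI^\vee$ in the second factor and $\cI$ has a Lagrangian complement in $M$. This complement is the graph of a self-adjoint $\ratls$-linear map $-T\colon F\to F$ over $\cI^\vee$. We regard $T$ as a real symmetric $g\times g$ matrix. Thus
\[
M=\{(w-Tx,x):w\in\cI,\ x\in\cI^\vee\},
\]
and
\begin{equation}\label{eq:normal}
A_\sigma:=A_\sigma(M)=\cx^g/\bigl(\cI+(\diag(\sigma)-T)\,\cI^\vee\bigr).
\end{equation}
We call $(\cI,T)$ a \emph{cusp packet} for $\cO$. The sign of $T$ is that of \cite[Proposition~5.3]{BM12}.

If $\cO$ is maximal, then $\cI^\vee$ is projective, so $\cI$ has a complement which is an $\cO$-module. Moving it into $0\oplus F$ and rescaling, we see that the cusps are represented by the packets $(\cI,0)$, where $\cI$ runs over the nonzero ideals of $\cO$.

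We use two standard properties of the Baily--Borel compactification \cite[Chapter~I]{Freitag}.
\begin{itemize}
\item[(C1)] Every sequence in $X_\cO$ has a subsequence converging in $X_\cO$ or to a cusp.
\item[(C2)] A sequence tends to the cusp of $(\cI,T)$ if and only if its terms are eventually of the form \eqref{eq:normal} with $\prod_j\IM\sigma_j\to\infty$.
\end{itemize}
The matrices $\diag(\lambda,\lambda^{-1})$ preserve $M$ for $\lambda$ in a finite index group of units. By Dirichlet's unit theorem, we may therefore keep the ratios $\IM\sigma_j/\IM\sigma_k$ bounded in (C2).

Let $\cE^\iota_\cO\subset\proj\Omega\barM_g$ be the locus of $\iota$-eigenforms. We write $\partial\cE^\iota(\cI,T)$ for the set of limits of sequences in $\cE^\iota_\cO$ whose Jacobians, with their real multiplication, tend to the cusp of $(\cI,T)$. It will not matter whether curves of compact type are included in $\cE^\iota_\cO$: we allow them when proving necessity, and we construct smooth curves when proving sufficiency.

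\section{Stable curves and weighted strata}\label{sec:stable}

In this section, $X$ is a stable curve of arithmetic genus $g$ and geometric genus zero, with dual graph $\Gamma$. The half-edges $h$ of $\Gamma$ index the points $p_h$, and $\bar h$ is the half-edge opposite to $h$.

\paragraph{Weights.}
An \emph{$\cI$-weighting} of $X$ is a family of elements $w_h$ which span $\cI$, satisfy $w_{\bar h}=-w_h$, and sum to zero at each vertex. The group presented by these relations is $H^1(\Gamma;\zed)\cong\zed^g$, so a weighting is an isomorphism $H^1(\Gamma;\zed)\to\cI$. Dually, it identifies $H_1(\Gamma;\zed)$ with $\cI^\vee$, in such a way that $y_h:=y\cdot w_h$ is the net number of times the cycle $y$ leaves a vertex through $h$.

In particular, the edges of weight zero are exactly the separating ones. The weights of the edges outside a spanning tree form a basis of $\cI$, and all other weights have coordinates $0,\pm1$ in this basis. When the sign is irrelevant we write $w_e$ and $y_e$ for an edge $e$. Sums and products over $e$ will always run over the \emph{nonseparating} edges.

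A \emph{weighted stratum} $\cS$ consists of all weighted curves with a given weighted graph. Each of them carries a unique stable form with residues $\iota(w_h)$, and this defines a map $\cS\to\proj\Omega\barM_g$.

\paragraph{Admissible strata.}
Let $\cQ$ be the lattice of quadratic forms on $\reals^g$ which are integer-valued on $\cI$. It is generated by the forms $xy\colon w\mapsto(x\cdot w)(y\cdot w)$ with $x,y\in\cI^\vee$. So each $q\in\cQ$ is $a(w,w)$ for an integral bilinear form $a$ on $\cI$. We put
\[
q(w,w')=q(w+w')-q(w)-q(w')=a(w,w')+a(w',w).
\]
Symmetric matrices pair with quadratic forms by $\langle\tau,xy\rangle=x\cdot\tau y$. The lattice dual to $\cQ$ is the group $\Sym(\cI)$ of symmetric matrices mapping $\cI^\vee$ into $\cI$.

Let $W\subset\cQ$ consist of the forms with no square terms $(w^{(j)})^2$. This is the annihilator of the diagonal matrices. Those are spanned by the matrices $\diag(\lambda)$ with $\lambda\in F$, which pair rationally with $\cQ$. Hence $W$ is a direct summand of $\cQ$ of rank $g(g-1)/2$, and a symmetric matrix which annihilates $W$ is diagonal. In \cite{BM12} the lattice $W$ is called $\operatorname{Ann}(\Lambda^1)\cap\mathbf S_\zed(\cI^\vee)$.

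Given $\cS$, let $W_0\subset W$ consist of the forms vanishing at all weights. The stratum is \emph{admissible} if every $q\in W$ which is nonnegative at all weights lies in $W_0$. Stiemke's lemma \cite{Stiemke} says that finitely many rational vectors satisfy a linear relation with positive integer coefficients if and only if every rational functional which is nonnegative on all of them vanishes on all of them. So $\cS$ is admissible if and only if there are integers $n_e>0$ with
\begin{equation}\label{eq:balance}
\sum_en_e\,q(w_e)=0\quad\text{for all }q\in W.
\end{equation}

For $q\in W_0$ and $X\in\cS$ we define
\begin{equation}\label{eq:CR}
\CR_q(X)=\prod_{h\sim k}(p_h-p_k)^{a(w_h,w_k)}=\pm\prod_{h\sim k,\ h<k}(p_h-p_k)^{q(w_h,w_k)}.
\end{equation}
The exponents on each component sum to $-\sum q(w_h)=0$, so rescaling a coordinate has no effect. Corollary~\ref{cor:limit} shows that $\CR_q$ is independent of all choices. Finally, let
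\[
\cS(T)=\{X\in\cS:\CR_q(X)=E(-\langle T,q\rangle)\text{ for all }q\in W_0\},
\]
and let $\cS^\iota(T)$ be its image in $\proj\Omega\barM_g$.

\paragraph{Plumbing coordinates.}
Rescale the coordinate $z$ on each component so that the disks $|z-p_h|\leq2$ are disjoint. Fix three of the $p_h$ on each component, let the others move slightly, and put $z_h=z-p_h$. Replace the two disks at each node by the neck
\[
\{(z_h,z_{\bar h}):|z_h|<2,\ |z_{\bar h}|<2,\ z_hz_{\bar h}=t_e\}.
\]
This gives a family of stable curves $X_b$ over a small polydisk $B$ with coordinates $b=(p,t)$, whose center we denote by $0$. We use two standard facts \cite{ACG,HK}. First, $B$ is an orbifold chart of $\barM_g$ at $X$. Second, the stable forms on the fibers form a vector bundle over $B$, whose sections are the sections of the relative dualizing sheaf.

Let $\alpha_h$ be the counterclockwise circle $|z_h|=1$. If $t_e\neq0$ for all nonseparating $e$, then $X_b$ is smooth or of compact type, and $h\mapsto\alpha_h$ defines a map $H^1(\Gamma;\zed)\to H_1(X_b;\zed)$ with isotropic image. Intersecting with lifts of the cycles of $\Gamma$ gives a left inverse. The image is therefore Lagrangian, that is, primitive, isotropic and of rank $g$.

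\section{Period matrices}\label{sec:periods}

Let $Y$ be a genus $g$ curve, smooth or of compact type, \emph{marked} by an identification of $\cI$ with a Lagrangian subgroup of $H_1(Y;\zed)$. A weighting of $X$ marks the curves $X_b$ above by $w_h\mapsto\alpha_h$.

Let $\omega_j$ be the form on $Y$ with period $w^{(j)}$ along each $w\in\cI$. Choose a Lagrangian complement $\{\beta_y:y\in\cI^\vee\}$, indexed so that $\langle w,\beta_y\rangle=w\cdot y$. The periods of $(\omega_1,\dots,\omega_g)$ along $\beta_y$ are $\tau y$, for a symmetric matrix $\tau$ with $\IM\tau>0$. Changing the complement adds an arbitrary element of $\Sym(\cI)$ to $\tau$. So
\[
\Psi(q)=E(\langle\tau,q\rangle),\qquad q\in\cQ,
\]
depends only on the marked curve.

\begin{lemma}\label{lem:RM}
The equations
\begin{equation}\label{eq:RM}
\Psi(q)=E(-\langle T,q\rangle)\quad\text{for all }q\in W
\end{equation}
hold if and only if $\tau=\diag(\sigma)-T$ for some $\sigma\in\half^g$ and some choice of complement. In that case $\Jac(Y)=A_\sigma$, and $\omega_j$ is an $\iota_j$-eigenform.
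\end{lemma}

\begin{proof}
If \eqref{eq:RM} holds, then $q\mapsto\langle\tau+T,q\rangle$ maps $W$ to $\zed$. As $W$ is a direct summand of $\cQ$, this map is the pairing with some $S\in\Sym(\cI)$. Then $\tau-S+T$ is diagonal, with positive imaginary part. The converse is clear, and the last claim follows from \eqref{eq:normal}.
\end{proof}

\begin{theorem}\label{thm:periods}
Let $X$ be an $\cI$-weighted curve and $q\in\cQ$, with $q(w)=a(w,w)$. After shrinking $B$, there is a nowhere vanishing holomorphic function $K_q$ on $B$ with
\[
\Psi(q)(X_b)=K_q(b)\prod_et_e^{\,q(w_e)},\qquad K_q(p,0)=\prod_{h\sim k}(p_h-p_k)^{a(w_h,w_k)}.
\]
\end{theorem}

\begin{proof}
By bilinearity we may assume that $a(w,w')=(y\cdot w)(x\cdot w')$, where $x,y\in H_1(\Gamma;\zed)$ and $y$ is a simple cycle. By the residue theorem, a stable form on $X$ is determined by its $\alpha_h$-periods, and these may be any element of $\Hom(H^1(\Gamma;\zed),\cx)$. The same then holds for nearby fibers. So there is a holomorphic family of stable forms $\eta$ over $B$ with $\int_{\alpha_h}\eta=x_h$. We have $\Psi(q)=E(\int_\beta\eta)$ for any closed curve $\beta$ with $\langle\alpha_h,\beta\rangle=y_h$.

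On a neck, $\eta$ is $dz_h/z_h$ times a power series in $z_h$ and $z_{\bar h}$. Replacing each product $z_hz_{\bar h}$ by $t_e$, we obtain
\[
\eta=\frac{x_h}{2\pi i}\frac{dz_h}{z_h}+d\phi_h(z_h)+d\phi_{\bar h}(z_{\bar h}),
\]
where $\phi_h$ and $\phi_{\bar h}$ are holomorphic, depend holomorphically on $b$, and vanish at the origin.

Let $\beta$ follow $y$, crossing each neck with $y_h=1$ from $z_h=1$ to $z_{\bar h}=1$, and staying outside the disks $|z_k|<1$ otherwise. Such a crossing contributes to $E(\int_\beta\eta)$ the factor
\begin{equation}\label{eq:neck}
t_e^{\,x_h}\,E\bigl(\phi_h(t_e)-\phi_h(1)+\phi_{\bar h}(1)-\phi_{\bar h}(t_e)\bigr).
\end{equation}
The integrals along the other arcs of $\beta$ are holomorphic on $B$. Since $x_hy_h=q(w_e)$, this proves the first formula.

At $t=0$, on each component $2\pi i\,\eta=d\log f$, where $f=\prod_k(z-p_k)^{x_k}$ is the product over the points of that component. Near $p_h$ we therefore have
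\[
f=c_h\,z_h^{\,x_h}E(\phi_h(z_h)),\qquad c_h=\prod_{k\sim h}(p_h-p_k)^{x_k}.
\]
An arc of $\beta$ which enters a component at $z_{h'}=1$ and leaves at $z_h=1$ contributes $(c_h/c_{h'})E(\phi_h(1)-\phi_{h'}(1))$. The terms $\phi(1)$ cancel against those in \eqref{eq:neck}, leaving $K_q(p,0)=\prod_hc_h^{\,y_h}$. This is the second formula.
\end{proof}

We record two consequences. Put $\ell_e=-\frac1{2\pi}\log|t_e|$. Taking absolute values gives $x\cdot(\IM\tau)y=\sum_e\ell_ex_ey_e+O(1)$ for $x,y$ in a fixed basis of $H_1(\Gamma;\zed)$. The error does not depend on the weighting, since $\eta$ and $\beta$ are defined by the cycles $x$ and $y$ alone. Now $\sum_ey_e^2$ is positive definite on $H_1(\Gamma;\reals)$, and every $\ell_e$ tends to infinity as $b\to0$. So on a neighborhood of $0$ which is independent of the weighting,
\begin{equation}\label{eq:Im}
\frac12\sum_e\ell_e(y\cdot w_e)^2\ \leq\ y\cdot(\IM\tau)y\ \leq\ 2\sum_e\ell_e(y\cdot w_e)^2\quad\text{for all }y\in\reals^g.
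\end{equation}

Next, if $t_e=0$ for all nonseparating $e$, then $X_b$ is again a weighted curve. It arises from $X$ by moving the $p_h$ and smoothing some separating nodes, and it has the same nonzero weights.

\begin{cor}\label{cor:limit}
For $q\in W_0$, the number $\CR_q(X)$ is independent of the coordinates and of $a$. Moreover, $K_q(b)=\CR_q(X_b)$ whenever $t_e=0$ for all nonseparating $e$.
\end{cor}

\begin{proof}
By the theorem, $\CR_q(X)$ is the limit of $\Psi(q)=K_q$ on the smooth marked curves degenerating to $X$. The same statement applies to $X_b$.
\end{proof}

\section{Boundary of the eigenform locus: Necessity}\label{sec:nec}

\begin{theorem}\label{thm:nec}
For every $g\geq2$ and every cusp packet $(\cI,T)$ for $\cO$,
\[
\partial\cE^\iota(\cI,T)\subset\bigcup_\cS\cS^\iota(T),
\]
the union being over the admissible $\cI$-weighted strata. Every point in the closure of $\cE^\iota_\cO$ whose curve has a nonseparating node lies in some $\partial\cE^\iota(\cI,T)$.
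\end{theorem}

\begin{proof}
Suppose that $\Jac(Y)=A_\sigma$, and that $(\xi,x)\in M$ is the class of the core of an annulus of modulus $m$ in $Y$. By the bilinear relations, the flat metric $|\omega_j|$ has area $\IM\tau_{jj}=\IM\sigma_j$. The Cauchy--Schwarz inequality on the annulus gives
\begin{equation}\label{eq:area}
|\xi^{(j)}+\sigma_jx^{(j)}|^2\leq\IM\sigma_j/m\quad\text{for all }j.
\end{equation}

Now consider a sequence of $\iota$-eigenforms on curves $X_n$, converging to $(X,[\omega])$. A simple closed curve in the smooth part of $X$ defines on $X_n$ the core of an annulus whose modulus is bounded below. If the curve encircles a node, the modulus tends to infinity. If $\Jac(X_n)$ converges in $X_\cO$, then $\sigma$ can be taken to converge in $\half^g$, and \eqref{eq:area} forces the class of a curve around a node to be zero. So all nodes are separating in that case. With (C1), this proves the last claim.

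Suppose from now on that $\Jac(X_n)$ tends to the cusp of $(\cI,T)$. By (C2) it has the form \eqref{eq:normal}, with the $\IM\sigma_j$ comparable to each other and tending to infinity. This marks $X_n$ by $\cI$, with $\tau=\diag(\sigma)-T$.

\emph{The limit is weighted.} Taking imaginary parts in \eqref{eq:area} gives $(x^{(j)})^2\leq1/(m\IM\sigma_j)$. As $\cI^\vee$ is discrete, each simple closed curve in the smooth part of $X$ has $x=0$ for large $n$. That is, its class lies in the isotropic subgroup $\cI$. So no two such curves meet exactly once, and $X$ has geometric genus zero. Write $X_n=X_{b_n}$ with $b_n\to0$. The Lagrangian subgroup spanned by the $\alpha_h$ is contained in $\cI$, hence equal to it. Thus the marking of $X_n$ comes from an $\cI$-weighting $w$ of $X$, which may depend on $n$.

\emph{Only finitely many weightings occur.} Let $L=\max_j\IM\sigma_j$, so that $y\cdot(\IM\tau)y$ is comparable to $L|y|^2$. Taking $y=w_e$ in \eqref{eq:Im} gives $\ell_e|w_e|^2\leq2L$. Next take for $y$ a simple cycle of $\Gamma$. It is a nonzero vector of the fixed lattice $\cI^\vee$, so \eqref{eq:Im} shows that some edge $e$ of this cycle has $\ell_e\geq\delta L$, with $\delta>0$ independent of $n$. That edge has $|w_e|^2\leq2/\delta$. The edges which violate this bound therefore contain no cycle, and so lie in a spanning tree. The weights outside this tree are bounded, and hence so are all weights. We pass to a subsequence on which $w$ is constant, and let $\cS$ be the stratum of $(X,w)$.

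\emph{Passing to the limit.} By Lemma~\ref{lem:RM} and Theorem~\ref{thm:periods}, at $b=b_n$ we have
\[
K_q(b)\prod_et_e^{\,q(w_e)}=E(-\langle T,q\rangle)\quad\text{for all }q\in W.
\]
If $q$ were nonnegative at all weights and positive at one, the left side would tend to zero. So $\cS$ is admissible. For $q\in W_0$ the left side tends to $\CR_q(X)$, so $X\in\cS(T)$. Finally, the $\iota$-eigenform on $X_n$ with $\alpha_h$-periods $\iota(w_h)$ converges to the stable form with residues $\iota(w_h)/2\pi i$. Hence $(X,[\omega])\in\cS^\iota(T)$.
\end{proof}

\section{Boundary of the eigenform locus: Sufficiency}\label{sec:suff}

\begin{theorem}\label{thm:suff}
If $g$ is $2$ or $3$, the inclusion in Theorem~\ref{thm:nec} is an equality, and every point of $\partial\cE^\iota(\cI,T)$ is a limit of eigenforms on smooth curves tending to this cusp.
\end{theorem}

Forgetting the one-form in Theorems~\ref{thm:nec} and \ref{thm:suff} gives the corresponding statements for the real multiplication locus in $\barM_g$, since $\proj\Omega\barM_g\to\barM_g$ is proper.

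\paragraph{Cubic fields.}
For $g=2$, the forms in $W$ are multiples of the norm $w^{(1)}w^{(2)}$, so $W_0=0$. For $g=3$ we need two lemmas.

\begin{lemma}\label{lem:cubic}
For $g=3$, the space $W\otimes\ratls$ consists of the forms $q_c(w)=\Tr(cQ(w))$ with $c\in F$, and $q_c$ is nondegenerate for $c\neq0$. A stratum is admissible if and only if its weights satisfy the no-half-space condition. The rank of $W_0$ is the codimension of the span of the $Q(w_h)$ in $F$, and is at most one.
\end{lemma}

\begin{proof}
We have
\[
q_c(w)=c^{(1)}w^{(2)}w^{(3)}+c^{(2)}w^{(1)}w^{(3)}+c^{(3)}w^{(1)}w^{(2)}.
\]
This form is rational on $F$ and has no square terms. Since $W$ has rank three, these forms exhaust $W\otimes\ratls$. The determinant of $q_c(\cdot,\cdot)$ is $2c^{(1)}c^{(2)}c^{(3)}\neq0$ for $c\neq0$. Condition \eqref{eq:balance} now reads $\sum n_eQ(w_e)=0$, and $W_0\otimes\ratls$ is the orthogonal complement of the $Q(w_h)$. Finally, $Q(w)$ is a rational multiple of $1/w$, so two independent weights have independent images under $Q$.
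\end{proof}

\begin{lemma}\label{lem:key}
Let $\cS$ be a weighted stratum in genus three, and let $0\neq q\in W_0$.
\begin{itemize}
\item[(a)] If a vertex has three half-edges of nonzero weight, then $q(w_h,w_k)\neq0$ for some $h\sim k$ at this vertex.
\item[(b)] If $\Gamma$ has at most one separating edge, then $\CR_q$ is not constant on any nonempty open subset of $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a simple cycle $y$ through one of the three half-edges. It uses only two half-edges at this vertex, so it misses another of the three. As $y$ pairs nontrivially with the first weight and trivially with the second, these two nonzero weights $w_h$, $w_k$ are independent. We have $q(w_h)=q(w_k)=0$, and a nondegenerate ternary form cannot vanish on a plane. So $q(w_h,w_k)\neq0$.

(b) Deleting the separating edge, if there is one, leaves at most two connected graphs. One of them has first Betti number at least two, and so has a vertex of valence at least three. By (a), some exponent on the right of \eqref{eq:CR} is nonzero. Hence $\CR_q$ is a nonconstant rational function of the $p_h$.
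\end{proof}

\paragraph{Proof of Theorem~\ref{thm:suff}.}
Let $\cS$ be admissible and $X\in\cS(T)$. We look for solutions $b\to0$ of \eqref{eq:RM} at which $X_b$ is smooth.

Choose $n_e$ as in \eqref{eq:balance}, and substitute
\[
t_e=u_e\,\epsilon^{n_e},\qquad u_e\in\cx^*,
\]
at the nonseparating edges. Let $b'$ denote the other coordinates of $B$, namely $p$ and the parameters $t_f$ of the separating edges $f$. By Theorem~\ref{thm:periods} and \eqref{eq:balance}, the powers of $\epsilon$ cancel, and \eqref{eq:RM} becomes
\begin{equation}\label{eq:system}
K_q\bigl(b',(u_e\epsilon^{n_e})_e\bigr)\prod_eu_e^{\,q(w_e)}=E(-\langle T,q\rangle),\qquad q\in W.
\end{equation}
The left side is holomorphic across $\epsilon=0$. Both sides are multiplicative in $q$, so it suffices to solve the equations for a basis of $W$.

The group $W_0$ is the kernel of $q\mapsto(q(w_e))_e$. It therefore has a complement in $W$, with a basis $q_1,\dots,q_r$ whose exponent vectors $(q_i(w_e))_e$ are independent. The homomorphism of tori
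\[
u\mapsto\Bigl(\prod_eu_e^{\,q_i(w_e)}\Bigr)_{i=1}^r
\]
is then a surjective submersion. At $(b',\epsilon)=(0,0)$, the equations \eqref{eq:system} for $q_1,\dots,q_r$ just prescribe its value. By the implicit function theorem, they have a holomorphic solution $u=u(b',\epsilon)$ near $(0,0)$.

If $W_0=0$, we let $(b',\epsilon)\to(0,0)$ with $\epsilon$ and all $t_f$ nonzero. Otherwise $g=3$ and $W_0=\zed q$ by Lemma~\ref{lem:cubic}, and one equation remains:
\[
\Phi(b',\epsilon):=K_q\bigl(b',(u_e(b',\epsilon)\,\epsilon^{n_e})_e\bigr)-E(-\langle T,q\rangle)=0.
\]
By Corollary~\ref{cor:limit},
\[
\Phi(b',0)=\CR_q(X_{(b',0)})-E(-\langle T,q\rangle).
\]
In particular $\Phi(0,0)=0$. The curves $X_{(b',0)}$ with all $t_f\neq0$ fill an open subset of a stratum without separating nodes. Those with a single given $t_f$ equal to zero fill an open subset of a stratum with one separating node. By Lemma~\ref{lem:key}(b), $\Phi$ vanishes identically neither on $\{\epsilon=0\}$ nor on any $\{t_f=0\}$. The germ $\{\Phi=0\}$ is thus a nonempty hypersurface which contains none of these hyperplanes, so it is not contained in their union. Hence $\Phi$ has zeros tending to $(0,0)$ at which $\epsilon$ and all $t_f$ are nonzero.

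In both cases we have found smooth curves $X_b\to X$ satisfying \eqref{eq:RM}. By Lemma~\ref{lem:RM}, $\Jac(X_b)=A_\sigma$ and $\omega_j$ is an $\iota_j$-eigenform. Applying \eqref{eq:Im} to the $j$th standard basis vector shows that $\IM\sigma_j\to\infty$, so the Jacobians tend to the cusp of $(\cI,T)$. Finally, $\omega_j$ converges to the stable form on $X$ with residues $w_h^{(j)}/2\pi i$.
\qed

\paragraph{Proof of Theorem~\ref{thm:intro}.}
The locus $\Omega\cE_\cO$ is invariant under scaling, so we may projectivize. For the maximal order, the cusps are represented by the packets $(\cI,0)$ with $\cI\subset\cO$ a nonzero ideal. Elements $w_h$ as in the theorem form an $\cI$-weighting by the residue theorem. By Theorems~\ref{thm:nec} and \ref{thm:suff}, the forms of geometric genus zero in the closure are exactly those in some $\cS^\iota(0)$ with $\cS$ admissible. By Lemma~\ref{lem:cubic}, admissibility is the no-half-space condition, and $\cS(0)$ is either all of $\cS$ or is cut out by $\CR_q=1$ for a generator $q$ of $W_0$. This equation is \eqref{eq:intro}.
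\qed

\section{The cross-ratio equations}\label{sec:explicit}

On any stratum, $\CR_q$ is a product of cross-ratios up to sign, as one sees by sending three points of each component to $0,1,\infty$ in \eqref{eq:CR}. In this section we recover the formulas of \cite{BM12} for genus three strata without separating nodes. We write
\[
[z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\]
If a component carries points $p_{\pm j},p_{\pm k}$ of weights $\pm r_j,\pm r_k$, where $\{i,j,k\}=\{1,2,3\}$, we put $R_i=[p_j,p_{-j},p_{-k},p_k]$.

\begin{theorem}\label{thm:explicit}
Let $\cS$ be an admissible stratum in genus three without separating nodes. Then $\cS(T)=\cS$, except in the following cases, where $\cS(T)$ is cut out by the equation shown.
\begin{itemize}
\item Type $[6]$: one component, with weights $\pm r_1,\pm r_2,\pm r_3$. The equation is
\[
R_1^{a_1}R_2^{a_2}R_3^{a_3}=\zeta.
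\]
\item Type $[4]\times^2[4]$: two components, with weights $\pm r_1,\pm r_2$ and $\pm r_2,\pm r_3$. The equation is
\[
R_1^{a_1}R_3^{a_3}=\zeta.
\]
\item Type $[4]\times^4[4]$, if the $Q(r_i)$ lie in a plane: two components, with weights $r_1,\dots,r_4$ at points $u_i$ and $-r_1,\dots,-r_4$ at points $v_i$. The weights can be numbered so that $r_1,r_2,r_3$ satisfy the no-half-space condition. Then $a_1+a_2+a_3=0$, and with $R_u=[u_1,u_2,u_3,u_4]$ and $R_v=[v_1,v_2,v_3,v_4]$ the equation is
\[
(R_uR_v)^{a_1}\left(\frac{R_u}{1-R_u}\,\frac{R_v}{1-R_v}\right)^{a_3}=\zeta.
\]
\end{itemize}
In each case, $(s_i)$ is the basis dual to $(r_1,r_2,r_3)$, the $a_i$ are relatively prime integers proportional to $N^F_\ratls(r_i)(s_i/r_i)^2$, and $\zeta=E\bigl(\sum_ia_i\,s_{i+1}\cdot Ts_{i+2}\bigr)$, with indices modulo three.
\end{theorem}

\begin{proof}
Suppose that $W_0=\zed q\neq0$. At a trivalent vertex we would have $q(w_h,w_k)=q(w_h+w_k)=0$ for all $h\sim k$, contrary to Lemma~\ref{lem:key}(a). Since the numbers $\operatorname{val}(v)-2$ sum to $4$, the graph has one vertex of valence six, or two of valence four joined by two or four edges. These are the listed types. In the first two, admissibility makes the three $Q(r_i)$ dependent, so $W_0\neq0$ automatically. In the third, Carath\'eodory's theorem puts $0$ in the convex hull of three of the $Q(r_i)$, no two of which are proportional. So in all cases $r_1,r_2,r_3$ is a basis of $\cI$ with $\sum n_iQ(r_i)=0$ for some $n_i>0$, and this relation is unique up to scale.

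As $q$ is primitive and $q(r_i)=0$, we have $q=\sum a_i\,s_{i+1}s_{i+2}$ in $\cQ$, with relatively prime integers $a_i$. The absence of square terms means that $\sum a_i/s_i=0$ in $F$. On the other hand, $\sum n_iQ(r_i)=0$ says that the matrix $\sum n_i\,r_ir_i^{\,t}$ is diagonal. It is then $\diag(\mu)$ with $\mu=\sum n_ir_i^2\in F^*$, and applying it to $s_i$ gives $n_ir_i=\mu s_i$. Hence
\[
\sum_i\frac{a_i}{n_iN^F_\ratls(r_i)}\,Q(r_i)=0.
\]
By uniqueness, the $a_i$ are proportional to $n_i^2N^F_\ratls(r_i)$, and so to $N^F_\ratls(r_i)(s_i/r_i)^2$.

The equation of $\cS(T)$ is $\CR_q^{-1}=\zeta$. We use $a=\sum a_i\,s_{i+1}\otimes s_{i+2}$ in \eqref{eq:CR}. In the first two types, $s_j\otimes s_k$ contributes $R_i^{-1}$ if some component carries both $\pm r_j$ and $\pm r_k$, and $1$ otherwise. This gives the first two equations.

In the third type, $a_1+a_2+a_3=q(r_4)=0$. The two components have the same exponents, so the signs in \eqref{eq:CR} cancel. With $u_{ij}=u_i-u_j$, the first component contributes
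\[
(u_{14}u_{23})^{a_1}(u_{13}u_{24})^{a_2}(u_{12}u_{34})^{a_3}=R_u^{-a_1}\left(\frac{R_u-1}{R_u}\right)^{a_3},
\]
and the second contributes the same expression in $R_v$.
\end{proof}

\end{document}
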